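# One weight condition for Hardy-type operators and all totally positive kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Křepela characterized the weighted $L^p\to L^q$ inequality for Hardy-type operators with Oinarov kernels, for $0<q<1\le p<\infty$, by a pair of integral conditions. We show that a single explicit condition suffices. We also replace Oinarov's hypothesis by total positivity of order two up to a constant, which is much weaker. The criterion holds for all $1\le p<\infty$, $0<q<\infty$ and all σ-finite measures, and the kernel need not be monotone or triangular. In particular, we characterize the two-weight inequality for the Laplace transform, for every log-concave convolution on the line, and for finite compositions of these operators and Hardy-type operators.

## 1. Introduction

Throughout, $1\le p<\infty$, $0<q<\infty$, and
$$\frac1p+\frac1{p'}=1,\qquad \frac1r=\max\Big\{\frac1q-\frac1p,\,0\Big\},\qquad 0\cdot\infty=0 .$$
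Both sides of an equivalence $\approx$ may be infinite.

### 1.1. Known results

Let $C$ be the best constant in
$$\Big(\int_0^\infty\Big(\int_t^\infty U(t,x)f(x)\,dx\Big)^q w(t)\,dt\Big)^{1/q}\le C\Big(\int_0^\infty f^pv\Big)^{1/p},\qquad f\ge0. \tag{1}$$
For $U\equiv1$, put $W(t)=\int_0^tw$ and $B(t)=\|v^{-1/p}\|_{L^{p'}(t,\infty)}$. Then
$$C\approx\operatorname*{ess\,sup}_{w(t)>0} W(t)^{1/q}B(t)\quad(p\le q),\qquad C\approx\Big(\int_0^\infty W^{r/p}B^r\,w\Big)^{1/r}\quad(q<p). \tag{2}$$
This is due to Muckenhoupt, Bradley, Maz'ya–Rozin, Sinnamon and Sinnamon–Stepanov, among others. See [Kan] for the history, general measures and sharp constants.

A function $U\ge0$ is an *Oinarov kernel* if it is nonincreasing in the first variable, nondecreasing in the second, and
$$U(s,x)\le\theta\,\big(U(s,t)+U(t,x)\big),\qquad s<t<x .$$
For such kernels and $q>1$, inequality (1) is characterized by a pair of conditions, by work of Bloom–Kerman [BK], Oinarov [O1] and Stepanov [St]. Recent variants are in [KKKE].

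For $0<q<1$, Lai [L] found a criterion involving all partitions of the half-line, and Prokhorov [P] found one involving iterates of an implicitly defined function. Křepela [Kr] then proved, for $0<q<1<p$, that $C^r\approx A_1+A_2$, where
$$A_1=\int_0^\infty\Big(\int_0^tw\Big)^{r/p}\Big(\int_t^\infty U^{p'}(t,z)v^{1-p'}(z)\,dz\Big)^{r/p'}w(t)\,dt,$$
$$A_2=\int_0^\infty\Big(\int_0^tU^q(s,t)w(s)\,ds\Big)^{r/p}\sup_{z\ge t}U^q(t,z)\Big(\int_z^\infty v^{1-p'}\Big)^{r/p'}w(t)\,dt .$$
He also gave an analogue for $p=1$. Gogatishvili, Pick and Ünver [GPU] transferred these criteria to sequences. To my knowledge these are the best results for (1) when $q<1$.

Other kernels have been treated class by class. Examples are larger classes of Volterra kernels for $q>1$ [O2, AOP], operators with two variable limits [HS, SU], and the Stieltjes transform (see [U]). For the Laplace transform, Bloom [B] obtained a characterization when one weight is doubling; see also [R, U]. I know of no characterization for arbitrary pairs of weights, even for $p=q=2$.

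### 1.2. New results

Let $\omega,\sigma$ be σ-finite Borel measures on Borel sets $\Omega,X\subset\mathbb R$. Let $K:\Omega\times X\to[0,\infty)$ be Borel, and put
$$Tf(t)=\int_XK(t,x)f(x)\,d\sigma(x),\qquad \|T\|=\|T\|_{L^p(\sigma)\to L^q(\omega)} .$$
Our only assumption on $K$ is that, for some $\kappa\ge1$,
$$K(s,y)\,K(t,x)\le\kappa\,K(s,x)\,K(t,y)\qquad\text{whenever } s\le t,\ x\le y. \tag{TP}$$
For $\kappa=1$ this is total positivity of order two [Kar]. Define
$$N(x)=\|K(\cdot,x)\|_{L^q(\omega)},\qquad B(t)=\|K(t,\cdot)\|_{L^{p'}(\sigma)},\qquad W(t)=\operatorname*{ess\,inf}_{x:\,K(t,x)>0}\frac{N(x)^q}{K(t,x)^q}.$$
The essential infimum is taken with respect to $\sigma$, and equals $\infty$ over a null set. Put
$$M=\|W^{1/q}B\|_{L^\infty(\omega)}\quad(p\le q),\qquad M=\Big(\int_\Omega W^{r/p}B^r\,d\omega\Big)^{1/r}\quad(q<p).$$

**Theorem 1.** *Let $K$ satisfy* (TP), *and let $1\le p<\infty$, $0<q<\infty$.*

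(a) *We have $\|T\|\approx M$, with constants depending only on $q$ and $\kappa$.*

(b) *If $q<p$, then $cA\le\|T\|\le A$, where $c=c(p,q,\kappa)>0$ and*
$$A=\Big(\int_\Omega\big\|K(t,\cdot)^{q/r}N^{q/p}\big\|_{L^{p'}(\sigma)}^r\,d\omega(t)\Big)^{1/r}.$$

Thus the classical criterion (2) holds for every such kernel once $W$ is defined as above. The proof also determines the size of $Tf$ for each nonnegative $f$.

**Theorem 2.** *Let $K$ satisfy* (TP), *let $0<q<\infty$, and suppose $0<N<\infty$ a.e. There are countably many disjoint intervals $X_j$, covering $\sigma$-almost all of $X$, such that*
$$\|Tf\|_{L^q(\omega)}^q\approx\sum_j\Big(\int_{X_j}fN\,d\sigma\Big)^q\qquad\text{for all } f\ge0 .$$
*The constants depend only on $q$ and $\kappa$.*

Every Oinarov kernel satisfies (TP), so in Křepela's setting we obtain one condition in place of two. In the corollaries, $v$ and $w$ are arbitrary measurable functions from $(0,\infty)$ to $[0,\infty)$.

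**Corollary 3.** *Let $U$ be an Oinarov kernel and $\Phi(x)=\int_0^xU^q(s,x)w(s)\,ds$. The best constant in* (1) *satisfies* (2) *with*
$$W(t)=\operatorname*{ess\,inf}_{x>t,\ U(t,x)>0}\frac{\Phi(x)}{U^q(t,x)},\qquad B(t)=\|U(t,\cdot)v^{-1/p}\|_{L^{p'}(t,\infty)} .$$
*Moreover, if $0<q<p$, then, with constants depending only on $p,q,\theta$,*
$$C^r\approx\int_0^\infty\Big(\int_t^\infty U(t,x)^{\frac{p-q}{p-1}}\,\Phi(x)^{p'-1}v(x)^{1-p'}dx\Big)^{r/p'}w(t)\,dt\qquad(p>1),$$
$$C^r\approx\int_0^\infty\operatorname*{ess\,sup}_{x>t}\big[U(t,x)^q\,\Phi(x)^rv(x)^{-r}\big]\,w(t)\,dt\qquad(p=1).$$

**Corollary 4.** *The norm $C$ of the Laplace transform $\mathcal Lf(t)=\int_0^\infty e^{-tx}f(x)\,dx$ from $L^p(v)$ to $L^q(w)$ satisfies* (2) *with*
$$W(t)=\inf_{y>0}e^{ty}\,\mathcal Lw(y),\qquad B(t)=\|e^{-tx}v(x)^{-1/p}\|_{L^{p'}(dx)} .$$
*The constants depend only on $q$.*

For example, the non-doubling weight $w(t)=t^{-3/2}e^{-1/t}$ has $\mathcal Lw(y)=\sqrt\pi\,e^{-2\sqrt y}$, so $W(t)=\sqrt\pi\,e^{-1/t}$.

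I do not claim that (TP) covers all the classes in [O2, AOP]. It does not cover fractional integrals of order less than one.

### 1.3. Method

We normalize the functions $K(\cdot,x)^q$ to probability densities and use their upper envelope, which is $1/W$, to measure length on $\Omega$. In this length, (TP) forces each density to be bounded below near its median and to decay exponentially away from it. The operator is then essentially block diagonal.

Several ingredients have precedents. The envelope of a family of densities appears in Shtarkov's work on universal coding [Sh]. For the Hardy kernel, Theorem 2 is the blocking technique [GE], and related blocks occur in Lusky's decompositions of weighted spaces of analytic functions (see [BLT]). Medians appear as "fairways" in [SU]. Our removal of atoms is in the spirit of [Si]. No result of these papers is used in the proofs.

## 2. Kernels satisfying (TP)

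**Lemma 5.** *The following kernels satisfy* (TP).

1. *$U(t,x)\mathbf 1_{\{t<x\}}$, where $U$ is an Oinarov kernel, with $\kappa=\max\{1,2\theta\}$.*
2. *$e^{tx}$, with $\kappa=1$.*
3. *$\varphi(t-x)$, where $\varphi\ge0$ is log-concave, with $\kappa=1$.*
4. *$\mathbf 1_{\{a(t)\le x\le b(t)\}}$, where $a,b$ are nondecreasing, with $\kappa=1$.*
5. *$\int K_1(t,z)K_2(z,x)\,d\nu(z)$, if finite, with $\kappa=\kappa_1+\kappa_2$. Here $K_i$ satisfies* (TP) *with constant $\kappa_i$, and $\nu$ is σ-finite.*

*Proof.* We may assume $s<t$ and $x<y$.

(1) The left side of (TP) vanishes unless $s<t<x<y$. In that case
$$U(s,y)\le\theta\big(U(s,t)+U(t,y)\big)\le2\theta\max\{U(s,x),U(t,y)\},$$
while $U(t,x)\le\min\{U(s,x),U(t,y)\}$. Multiply the two inequalities.

(2) This is the inequality $(t-s)(y-x)\ge0$.

(3) The numbers $s-x$ and $t-y$ lie between $s-y$ and $t-x$, and the two pairs have the same sum. Apply the concavity of $\log\varphi$.

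(4) If the left side is $1$, then $a(s)\le a(t)\le x<y\le b(s)\le b(t)$, so the right side is $1$.

(5) The left side equals
$$\iint K_1(s,z)K_2(z,y)K_1(t,z')K_2(z',x)\,d\nu(z)\,d\nu(z').$$
Apply (TP) to $K_1$ where $z>z'$, and to $K_2$ where $z\le z'$. The two parts are at most $\kappa_1K(s,x)K(t,y)$ and $\kappa_2K(s,x)K(t,y)$. ∎

Condition (TP) is plainly preserved, with the same $\kappa$, by transposition, by nondecreasing changes of variables, and by multiplication by nonnegative functions of one variable. It is also preserved by products, positive powers and two-sided pointwise equivalence. Theorems 1 and 2 are invariant under $t\mapsto-t$, so they also apply to $e^{-tx}$.

The theorems therefore cover the Gauss–Weierstrass transform, Hardy–Steklov operators, and finite compositions of weighted Hardy-type operators and their adjoints. They also cover (1) with $U=e^{\sqrt{x-t}}$ or $U=e^{-1/(x-t)}$. These two kernels are monotone but are not Oinarov kernels.

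## 3. The block decomposition

In this section we assume (TP), $\sigma\neq0$, and $0<N(x)<\infty$ for all $x\in X$. Put $\gamma=\kappa^q$ and
$$P_x(t)=\frac{K(t,x)^q}{N(x)^q},\qquad\rho(t)=\operatorname*{ess\,sup}_xP_x(t)=\frac1{W(t)},\qquad d\lambda=\rho\,d\omega .$$
The function $\rho$ is measurable by Tonelli's theorem, since $\rho(t)>c$ exactly when $\sigma\{x:P_x(t)>c\}>0$. Each $P_x$ is a probability density with respect to $\omega$, and
$$P_y(s)P_x(t)\le\gamma\,P_x(s)P_y(t)\qquad(s\le t,\ x\le y). \tag{3}$$
Where $0<\rho(t)<\infty$, put $k(t,x)=P_x(t)/\rho(t)$.

**Proposition 6.** *We have $\rho<\infty$ $\omega$-a.e. There are countably many disjoint intervals $X_j$, covering $\sigma$-almost all of $X$, such that*
$$\Big\|\,\big\|g(x)k(t,x)^\alpha\big\|_{L^a(d\sigma(x))}\Big\|_{L^b(d\lambda(t))}\approx\Big\|\big(\|g\mathbf 1_{X_j}\|_{L^a(\sigma)}\big)_j\Big\|_{\ell^b} \tag{4}$$
*for all measurable $g\ge0$ and all $\alpha>0$, $1\le a\le\infty$, $q\le b\le\infty$. The constants depend only on $q,\kappa,\alpha$.*

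*Proof.* **Step 0: reductions.** Choose a Borel function $\phi>0$ with $\int\phi\,d\omega=1$. Let $\tau:(0,1)\to\mathbb R$ be the quantile function of $\phi\,d\omega$. It is nondecreasing and pushes Lebesgue measure forward to $\phi\,d\omega$. Define
$$\widetilde K(s,x)=\phi(\tau(s))^{-1/q}K(\tau(s),x),$$
with $\widetilde K(s,\cdot)=0$ on the null set where $\tau(s)\notin\Omega$. This kernel satisfies (TP).

Taking Lebesgue measure on $(0,1)$ as the output measure, we get $\widetilde N=N$, $\widetilde\rho=(\rho/\phi)\circ\tau$ and $\widetilde k(s,x)=k(\tau(s),x)$. Moreover, $\tau$ pushes $\widetilde\lambda$ forward to $\lambda$. So we may assume that $\Omega=(0,1)$ and that $\omega$ is Lebesgue measure.

For every $t$ we have $P_x(t)\le\rho(t)$ for a.e. $x$. By Tonelli's theorem we may delete a $\sigma$-null set from $X$, which does not change $\rho$, and assume that
$$P_x\le\rho\quad\text{a.e. on }(0,1),\ \text{for every }x\in X. \tag{5}$$

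Define
$$F_x(t)=\int_0^tP_x,\qquad h_x=\min\{F_x,1-F_x\},\qquad m(x)=\min\{t:F_x(t)=\tfrac12\}.$$
The median $m$ is measurable, because $m(x)\le t$ exactly when $F_x(t)\ge\frac12$.

**Step 1: a bound for the envelope.** Fix $x$ and $t$. If $y\le x$, then (3) gives $P_x(s)P_y(t)\le\gamma P_y(s)P_x(t)$ for all $s\le t$. If $y\ge x$, the same inequality holds for all $s\ge t$. Integrating in $s$ gives
$$F_x(t)P_y(t)\le\gamma P_x(t)\quad(y\le x),\qquad(1-F_x(t))P_y(t)\le\gamma P_x(t)\quad(y\ge x). \tag{6}$$
Taking the essential supremum over $y$, we obtain
$$h_x(t)\,\rho(t)\le\gamma P_x(t)\qquad\text{for all }x,t. \tag{7}$$

**Step 2: a new coordinate.** The set $I_x=\{h_x>0\}$ is an open interval containing $m(x)$, and $P_x=0$ a.e. outside it. Let $O=\bigcup_xI_x$. By (7), $\rho$ is finite and locally integrable on $O$. By Tonelli's theorem, $\rho=0$ a.e. outside $O$. In particular $\rho<\infty$ a.e.

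Let $O_n$ be the components of the open set $O$. On each $O_n$ choose a primitive $u$ of $\rho$. It is continuous and nondecreasing, and it pushes $\lambda|_{O_n}$ forward to Lebesgue measure on $u(O_n)$. Put
$$X^n=\{x:m(x)\in O_n\},\qquad\xi(x)=u(m(x)).$$
For $x\in X^n$ we have $I_x\subset O_n$, so $P_x=0$ a.e. outside $O_n$.

**Step 3: exponential decay.** Let $x\in X^n$. To the right of $m(x)$, (7) gives $h_x'=-P_x\le-u'h_x/\gamma$ a.e. in $O_n$. Hence the locally absolutely continuous function $h_xe^{u/\gamma}$ is nonincreasing there. In the same way, $h_xe^{-u/\gamma}$ is nondecreasing to the left of $m(x)$. Therefore
$$h_x(t)\le\tfrac12e^{-|u(t)-\xi(x)|/\gamma},\qquad t\in O_n. \tag{8}$$

We upgrade this to the pointwise bound
$$k(t,x)\le\gamma\,e^{(1-|u(t)-\xi(x)|)/\gamma}\qquad\text{for }\lambda\text{-a.e. }t\in O_n. \tag{9}$$
By (5) we may suppose that $\rho(t)>0$ and $k(t,x)\le1$. Then (9) is trivial if $|u(t)-\xi(x)|\le1$.

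Suppose $u(t)-\xi(x)>1$, and let $m(x)\le s\le t$. For $y\le x$, (6) at the point $s$ gives $P_y(s)\le2\gamma P_x(s)$. For a.e. $y\ge x$, (3) gives $P_y(s)P_x(t)\le\gamma P_x(s)\rho(t)$. In both cases $k(t,x)P_y(s)\le2\gamma P_x(s)$. Taking the essential supremum over $y$ yields
$$k(t,x)\,\rho(s)\le2\gamma P_x(s),\qquad m(x)\le s\le t .$$
Choose $t'\in(m(x),t)$ with $u(t')=u(t)-1$ and integrate over $s\in(t',t)$. This gives
$$k(t,x)\le2\gamma\,(1-F_x(t'))=2\gamma\,h_x(t').$$
Now (8) implies (9). The case $u(t)-\xi(x)<-1$ follows by reversing the order of both variables, which preserves (3).

**Step 4: a lower bound near the median.** Let $x\in X^n$ and $t\in O_n$. By (5),
$$|F_x(t)-\tfrac12|\le|u(t)-\xi(x)| .$$
Since $F_x$ tends to $0$ and $1$ at the ends of $O_n$, it follows that
$$\big(\xi(x)-\tfrac12,\ \xi(x)+\tfrac12\big)\subset u(O_n). \tag{10}$$
It also follows that $h_x(t)\ge\frac14$ when $|u(t)-\xi(x)|\le\frac14$. By (7),
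$$k(t,x)\ge\frac1{4\gamma}\qquad\text{if }|u(t)-\xi(x)|\le\tfrac14\text{ and }\rho(t)>0. \tag{11}$$

**Step 5: the medians are almost monotone.** Let $x\le y$. Integrating (3) over $s<m(y)<t$ gives $1-F_x(m(y))\le\gamma F_x(m(y))$, that is,
$$F_x(m(y))\ge\frac1{1+\gamma}.$$
Suppose that $m(y)<m(x)$. Then $h_x(m(y))=F_x(m(y))\ge1/(1+\gamma)$, so $m(y)\in I_x$. Thus $x$ and $y$ lie in the same $X^n$, and (8) gives
$$\xi(x)-\xi(y)\le D:=\gamma\log\frac{1+\gamma}2 .$$

This has two consequences. First, each $X^n$ is the intersection of $X$ with an interval. Indeed, suppose $x<y<z$ with $x,z\in X^n$ and $y\in X\setminus X^n$. By the above, $m(x)\le m(y)\le m(z)$. Hence $m(y)\in O_n$, a contradiction.

Second, the function
$$\eta(y)=\sup\{\xi(x):x\in X^n,\ x\le y\},\qquad y\in X^n,$$
is nondecreasing on $X^n$ and satisfies $\xi\le\eta\le\xi+D$.

**Step 6: the blocks.** We use indices $j=(n,l)$ with $l\in\mathbb Z$. Put $d((n,l),(n',l'))=|l-l'|$ if $n=n'$, and $d=\infty$ otherwise. Define
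$$\Omega_{(n,l)}=\{t\in O_n:\ l\le4u(t)<l+1\},$$
$$X_{(n,l)}=\{x\in X^n:\ l\le4\eta(x)<l+1\},$$
$$Z_{(n,l)}=\{x\in X^n:\ l\le4\xi(x)<l+1\}.$$
The sets $\Omega_i$ partition $O$, which carries $\lambda$. By Step 5 the sets $X_j$ partition $X$ and are the intersections of $X$ with disjoint intervals. The following properties hold, with $C_0$ depending only on $\gamma$.

- (i) $\lambda(\Omega_i)\le\frac14$, with equality if $Z_i\ne\emptyset$. This follows from Step 2 and (10).
- (ii) $k\le C_0e^{-d(i,j)/(4\gamma)}$ holds $(\lambda\times\sigma)$-a.e. on $\Omega_i\times X_j$. For finite $d(i,j)$, use (9) and $|u(t)-\xi(x)|\ge\frac14(d(i,j)-1)-D$. For $d(i,j)=\infty$, use Step 2.
- (iii) $k(t,x)\ge1/(4\gamma)$ for $\lambda$-a.e. $t\in\Omega_i$ and all $x\in Z_i$. This follows from (11).
- (iv) $X_j\subset\bigcup\{Z_i:d(i,j)\le4D+1\}$. This follows from $\xi\le\eta\le\xi+D$.

**Step 7: proof of (4).** Put $\delta=\min\{1,q\}$, so that $1\le b/\delta\le\infty$. Write
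$$G(t)=\|g\,k(t,\cdot)^\alpha\|_{L^a(\sigma)},\qquad g_j=\|g\mathbf 1_{X_j}\|_{L^a(\sigma)},\qquad z_i=\|g\mathbf 1_{Z_i}\|_{L^a(\sigma)} .$$
Recall that a nonnegative matrix whose row and column sums are at most $R$ has norm at most $R$ on every $\ell^s$, $1\le s\le\infty$.

By (ii), the triangle inequality in $L^a$, and $\delta\le1$,
$$G(t)^\delta\le C_0^{\alpha\delta}\sum_je^{-\alpha\delta\,d(i,j)/(4\gamma)}g_j^\delta\qquad\text{for }\lambda\text{-a.e. }t\in\Omega_i .$$
The row and column sums of this matrix are bounded in terms of $\alpha,\delta,\gamma$. Apply it on $\ell^{b/\delta}$ and use $\lambda(\Omega_i)\le1$. We obtain $\|G\|_{L^b(\lambda)}\lesssim\|(g_j)\|_{\ell^b}$.

Conversely, (iii) gives $G\ge(4\gamma)^{-\alpha}z_i$ $\lambda$-a.e. on $\Omega_i$. By (i) and $b\ge q$,
$$\|(z_i)\|_{\ell^b}\le4^{1/q}(4\gamma)^\alpha\|G\|_{L^b(\lambda)} .$$
By (iv), $g_j^\delta\le\sum_{d(i,j)\le4D+1}z_i^\delta$. The same matrix bound gives $\|(g_j)\|_{\ell^b}\lesssim\|(z_i)\|_{\ell^b}$. This proves (4). ∎

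## 4. Proofs of the main results

### Proof of Theorem 2

Since $K=Nk^{1/q}\rho^{1/q}$ where $0<\rho<\infty$, and $Tf=0$ where $\rho=0$, we have
$$\|Tf\|_{L^q(\omega)}=\Big\|\int_Xf(x)N(x)k(t,x)^{1/q}\,d\sigma(x)\Big\|_{L^q(\lambda)} .$$
Apply (4) with $g=fN$, $\alpha=1/q$, $a=1$ and $b=q$. ∎

### Proof of Theorem 1

By Tonelli's theorem, $K=0$ a.e. on $\Omega\times\{N=0\}$. Deleting $\{N=0\}$ from $X$ therefore changes none of $\|T\|$, $M$, $A$. So we assume $N>0$. We also assume $\sigma\neq0$, since otherwise all three quantities vanish.

**Case 1: $N<\infty$ a.e.** Use Theorem 2, then Hölder's inequality and its converse, first on each $X_j$ and then for sequences. This gives
$$\|T\|\approx\sup_{f\ge0,\ \|f\|_{L^p(\sigma)}\le1}\Big\|\Big(\int_{X_j}fN\,d\sigma\Big)_j\Big\|_{\ell^q}=\Big\|\big(\|N\mathbf 1_{X_j}\|_{L^{p'}(\sigma)}\big)_j\Big\|_{\ell^r}. \tag{12}$$
Since $r\ge q$, we may apply (4) with $g=N$, $a=p'$ and $b=r$. For every $\alpha>0$ we get
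$$\|T\|\approx\Big\|\,\|N\,k(t,\cdot)^\alpha\|_{L^{p'}(\sigma)}\Big\|_{L^r(\lambda)}, \tag{13}$$
with constants depending only on $q,\kappa,\alpha$.

Take $\alpha=1/q$. Then $Nk^{1/q}=W^{1/q}K$, so the right side of (13) is $\|W^{1/q}B\|_{L^r(\lambda)}$. Here $d\lambda=W^{-1}d\omega$, $W>0$ a.e., and $B=0$ where $W=\infty$. Also $r/q-1=r/p$ when $q<p$. So this norm equals $M$, which proves (a).

Now let $q<p$ and take $\alpha=1/r$. Since $1-q/r=q/p$, we have $Nk^{1/r}=W^{1/r}K^{q/r}N^{q/p}$. So the right side of (13) equals $A$, and $\|T\|\approx A$.

To get the upper constant $1$, write $Kf=(K^{q/r}N^{q/p})(P_x^{1/p}f)$. Hölder's inequality in $x$ gives
$$Tf(t)\le\big\|K(t,\cdot)^{q/r}N^{q/p}\big\|_{L^{p'}(\sigma)}\Big(\int_XP_x(t)f(x)^p\,d\sigma(x)\Big)^{1/p}.$$
Apply Hölder's inequality in $t$ with $1/q=1/r+1/p$, and use $\int P_x\,d\omega=1$. This gives $\|Tf\|_{L^q(\omega)}\le A\|f\|_{L^p(\sigma)}$, which proves (b).

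**Case 2: $\sigma\{N=\infty\}>0$.** We show that all the quantities are infinite. Choose $E\subset\{N=\infty\}$ with $0<\sigma(E)<\infty$. By Tonelli's theorem, $K>0$ on a subset of $\Omega\times E$ of positive measure. Hence $A=\infty$ when $q<p$.

For the same reason, there is a point $t$ for which the measure $d\mu=\mathbf 1_EK(t,\cdot)\,d\sigma$ is nonzero. For $\mu$-a.e. $z$ we have
$$z\in E,\qquad K(t,z)>0,\qquad\mu((-\infty,z])>0,\qquad\mu([z,\infty))>0 .$$
Fix such a $z$, and a number $c>0$ smaller than both of these measures. By (TP),
$$K(s,z)K(t,x)\le\kappa K(s,x)K(t,z)$$
holds if $s\le t$ and $x\le z$, and also if $s\ge t$ and $x\ge z$. Integrating over the corresponding part of $E$ gives
$$c\,K(s,z)\le\kappa K(t,z)\,T\mathbf 1_E(s)\qquad\text{for all }s\in\Omega .$$
Since $N(z)=\infty$, we conclude that $\|T\|=\infty$.

Finally, suppose that $M<\infty$. Deleting $\{N=\infty\}$ from $X$ does not change $W$, so $W>0$ a.e. by Proposition 6. Hence $B<\infty$ a.e. Choose a Borel function $\psi>0$ with $\int B^q\psi\,d\omega<\infty$, and put $d\omega_n=\min\{1,n\psi\}\,d\omega$.

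Since $Tf\le B\,\|f\|_{L^p(\sigma)}$, the operator $T$ is bounded into $L^q(\omega_n)$. By the argument just given, $\|K(\cdot,x)\|_{L^q(\omega_n)}<\infty$ for a.e. $x$. So Case 1 applies to $\omega_n$. Both $W$ and $M$ increase with the output measure, and therefore
$$\|T\|_{L^p(\sigma)\to L^q(\omega_n)}\le C(q,\kappa)\,M\qquad\text{for all }n.$$
Monotone convergence gives $\|T\|<\infty$, a contradiction. Thus $M=\infty$. ∎

### Proof of Corollaries 3 and 4

First let $v>0$. Apply Theorem 1 with $d\omega=w\,dt$, $d\sigma=dx$ and
$$K(t,x)=U(t,x)\mathbf 1_{\{t<x\}}v(x)^{-1/p}\qquad\text{or}\qquad K(t,x)=e^{-tx}v(x)^{-1/p}.$$
These kernels are admissible by Section 2. If $U$ is not Borel, replace it for $t<x$ by $\lim_{\varepsilon\downarrow0}U(t+\varepsilon,x-\varepsilon)$. This function is lower semicontinuous, agrees with $U$ a.e., and inherits (TP).

The factor $v^{-1/p}$ cancels in the definition of $W$. For the Laplace transform the essential infimum is an infimum, because $\mathcal Lw$ is right-continuous. For the Oinarov kernel,
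$$K^{q/r}N^{q/p}=U^{q/r}\,\Phi^{1/p}\,v^{-1/p}\,\mathbf 1_{\{t<x\}},$$
and $qp'/r=(p-q)/(p-1)$ when $p>1$. This gives the stated formulas.

For general $v$, apply the result to $v+\varepsilon$ and let $\varepsilon\downarrow0$. The weight conditions converge by monotone convergence. The best constants converge because it suffices to test bounded functions with bounded support. ∎

## 5. Complements

**A single testing condition.** Suppose $p\le q$, $q>1$ and $0<N<\infty$. The functions $e_y=(K(\cdot,y)/N(y))^{q-1}$ are unit vectors in $L^{q'}(\omega)$, and
$$\|T\|\approx\operatorname*{ess\,sup}_y\|T^*e_y\|_{L^{p'}(\sigma)} .$$
The right side is at most $\|T\|$ by duality. Conversely, for $x,y\in Z_i$, properties (i) and (iii) give
$$T^*e_y(x)=N(x)\int P_y^{1/q'}P_x^{1/q}\,d\omega\ge\frac{N(x)}{16\gamma}.$$
So the right side controls every $\|N\mathbf 1_{Z_i}\|_{L^{p'}(\sigma)}$. Now use (iv) and (12).

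**Sequences with $p<1$.** If $\sigma$ is counting measure on a countable set, Theorem 1(a) also holds for $0<p<1$, with $p'$ read as $\infty$. The proof is unchanged, since both (12) and $Tf\le B\|f\|_{\ell^p}$ remain true. For Oinarov kernels this range was treated in [GPU].

**The constant $1$ in Theorem 1(b) is optimal.** For $K(t,x)=a(t)b(x)$ we have $\|T\|=A=\|a\|_{L^q(\omega)}\|b\|_{L^{p'}(\sigma)}$.

**Condition (TP) cannot be dropped.** Take counting measures on $\Omega=\{0,\dots,n\}$ and $X=\{1,\dots,n\}$, with $p=1$ and $q=\frac12$. Let $K(0,x)=1$, $K(x,x)=1/n$, and $K=0$ elsewhere. Then
$$\|T\|=4,\qquad M=A=(1+n^{-1/2})(1+n^{1/2})\to\infty .$$
This kernel is a sum of two kernels satisfying (TP). Finite sums of such kernels are still characterized, by applying Theorem 1 to each summand separately.
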